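\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\calA{\mathcal A}
\def\calF{\mathcal F}
\def\calH{\mathcal H}
\def\calN{\mathcal N}
\def\calW{\mathcal W}
\def\s{\sigma}
\def\z{\zeta}
\def\th{\theta}
\def\vphi{\varphi}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Spec{\mathrm{Spec}}
\def\Crit{\mathrm{Crit}}
\def\vol{\mathrm{vol}}
\def\lcm{\mathrm{lcm}}
\def\nv{\mathrm{naiv}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}
\title{Habiro cohomology of $q$-hypergeometric integrals}
\author{Claude}
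\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every isolated critical locus of a $q$-hypergeometric integrand a
module over the Habiro ring, given by generators and relations. We prove that it
is finite projective, of rank the Milnor number, with no small primes inverted.
For every nondegenerate toric hypersurface this gives a projective submodule of
naive Habiro cohomology whose rank is the Betti number and which is topologically
spanned by explicit $q$-holonomic classes. The submodule depends on the integrand,
and the known push-forward class of the quintic is not compatible with the Hodge
filtration. A M\"obius inversion corrects this. After inverting finitely many
primes it yields a canonical module, which is free over the Habiro ring of
$\BZ[1/N]$ and recovers the Wach modules of the hypersurface. Finally, we show that
the excess rank of $q$-Picard--Fuchs equations is forced by any singular point
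that is not a root of unity, and that the sixth order equation of the figure eight
knot is irreducible.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{A problem}

Scholze proposed that a smooth variety should have cohomology groups which are
finitely generated, and essentially free, over the Habiro ring of the base.
Wagner~\cite{Wa} constructed a functorial theory. It assigns a perfect complex to
a smooth proper variety once the primes up to its dimension are inverted, but it
does not exhibit generators. In the other direction, Garoufalidis and
Wheeler~\cite{GW} wrote down explicit $q$-hypergeometric classes in a much larger
module, the naive Habiro cohomology. Their work builds on the zero-dimensional
theory of~\cite{GSWZ} and on Shirai's study of the Legendre family~\cite{Sh}.

Three questions remain between these two approaches. Do the explicit classes lie
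in a finite projective module of the expected rank? Do they account for the whole
cohomology? And why do they satisfy $q$-difference equations of order larger than
that rank? We answer the first two for all nondegenerate hypersurfaces in a
torus, of any dimension, and we identify the cause of the third phenomenon. The
main tool is a finiteness theorem for arbitrary $q$-hypergeometric integrands.

\subsection{An example}
\label{sub.ex}

The class of the quintic in~\cite{GW} comes from the series
$\sum_k\lambda^k(q;q)_{5k}/(q;q)_k^5$. It has two anomalies. The first is that its
equation has order $24$ instead of $4$. Setting $q=1$ and writing $y$ for the shift
operator gives the symbol
\be
\label{symq}
(1-y)^4\big(1-\lambda(1+y+\dots+y^4)^5\big)\,.
\ee
We will see that the two factors come from two components of a critical locus,
and that each component carries its own projective module over the Habiro ring.

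The second anomaly is in the expansion
\be
\label{expq}
\omega+5(q-1)\,(\lambda\partial_\lambda)^2\omega+\cdots
\ee
of the class at $q=1$, where $\omega$ is the holomorphic form. A $q$-Hodge
filtration~\cite[Sec.~1.2]{Wa} allows one step of the Hodge filtration for each
power of $q-1$, whereas \eqref{expq} takes two. So this class lies in a twisted
form of Habiro cohomology, and we will have to remove the twist.

\subsection{A definition}

Let $\Lambda=\BZ[\lambda^{\pm1}]$, where $\lambda$ is a finite (possibly empty)
set of variables, and let $R$ be an \'etale $\Lambda$-algebra with connected
spectrum. Fix compatible roots of unity $\z_m$ as in~\cite{GW} and put
$R_m=R[\lambda^{1/m},\z_m]$. The Habiro ring $\calH=\calH_R$ consists of the
collections $y_m\in R_m\ps{q-\z_m}$ that \emph{glue}: for every prime $p$, the
$p$-adic re-expansion of $y_m$ at $\z_{pm}$ is $\vphi(y_{pm})$. Here $\vphi$ is the
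Frobenius lift that sends $\lambda$ to $\lambda^p$ and fixes $q$ and the roots of
unity. The ring $\calH$ is a $\Lambda[q^{\pm1}]$-algebra, with $\lambda$ acting
by $\lambda^{1/m}$ at $\z_m$. We write $\calH_s=\calH/(q;q)_s$ and
$q=\z_me^\hbar$.

Let $C$ be the monoid of lattice points of a $d$-dimensional rational polyhedral
cone in $\BZ^d\otimes\mathbb R$; the case $C=\BZ^d$ is allowed. An
\emph{integrand} consists of
\begin{itemize}
\item finitely many monomials $z_j=q^{e_j}\lambda^{b_j}x^{a_j}$ with
$0\neq a_j\in C$, and integers $c_j$,
\item a symmetric integer matrix $Q$ with rows $Q_i\in C\cap(-C)$, and monomials
$\gamma_1,\dots,\gamma_d$ in $q$ and $\lambda$.
\end{itemize}
We think of it as a function $\Psi$, the product of a Gaussian and
$\prod_j(z_j;q)_\infty^{c_j}$. Let $\s_i$ send $x_i$ to $qx_i$, and define
\be
\label{udef}
u_i=\frac{\s_i\Psi}{\Psi}
=\gamma_i(-1)^{Q_{ii}}x^{Q_i}\prod_j(z_j;q)_{a_{ji}}^{-c_j}\,,\qquad
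D_i=u_i\s_i-1\,.
\ee
The $D_i$ are commuting operators on
$\calA=\Lambda[q^{\pm1}][C][(1-q^kz_j)^{-1}:k\in\BZ,\ \text{all }j]$. The quotient
$\calA/\sum_iD_i\calA$ is a form of Aomoto's cohomology of Jackson
integrals~\cite{Ao}. The \emph{critical locus} is
\[
\Crit=\Spec\big(\calA\otimes_\Lambda R/(q-1,u_1-1,\dots,u_d-1)\big)\,.
\]

\begin{definition}
Let $Y\subset\Crit$ be open and closed. Let $\calA_s^Y$ be the completion of
$\calA\otimes\calH_s$ along the closed set where $q=\z_m$ and
$(\lambda^m,x^m)\in Y$ for some $m\leq s$. We put
\[
\calA^Y=\varprojlim_s\calA^Y_s\,,\qquad M_Y=\calA^Y\big/\textstyle\sum_iD_i\calA^Y\,.
\]
\end{definition}

\begin{theorem}
\label{thm.1}
Suppose that $Y$ is finite over $R$. Then $Y$ is flat, say of degree $\mu$, and
$M_Y$ is a finite projective $\calH$-module of rank $\mu$. It is generated by
monomials modulo each $(q;q)_s$, and it is the only cohomology of the Koszul
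complex of $D_1,\dots,D_d$ on $\calA^Y$. If $\Crit$ itself is finite over $R$, then
\be
\label{split}
\varprojlim_s\ \big(\calA\big/\textstyle\sum_iD_i\calA\big)\otimes\calH_s
\;=\;\displaystyle\bigoplus_{Y\in\pi_0(\Crit)}M_Y\,.
\ee
\end{theorem}

The critical points may be degenerate, and no prime needs to be inverted. By
comparison, the rank one modules of~\cite{GSWZ} concern nondegenerate solutions of
Nahm equations, with $6$ and the discriminant inverted. For instance,
$u=-x^{-1}(1-x)^2$ has critical locus $\Spec\,\BZ[\z_6]$ and gives a projective
module of rank two over Habiro's original ring.

\subsection{Habiro cohomology of hypersurfaces}
\label{sub.hyp}

Let $f\in\Lambda[x_1^{\pm1},\dots,x_n^{\pm1}]$ have Newton polytope $\Delta$ of
dimension $n\geq1$ and normalised volume $\vol(\Delta)$. Put
$\th_i=x_i\partial_{x_i}$. We assume that $f$ is \emph{nondegenerate} over $R$:
for every face $\tau$ of $\Delta$, including $\Delta$, the restriction $f_\tau$ and
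the $\th_if_\tau$ generate the unit ideal of $R[x^{\pm1}]$. Every smooth projective
hypersurface over $\BQ(\lambda)$ has such an equation, in generic linear
coordinates and for a suitable $R$. Nondegenerate complete intersections reduce to
this case by the Cayley trick. Put
\[
A=R[x^{\pm1},1/f]\,,\qquad U=\Spec\,A\,,\qquad
V=H^n_{\mathrm{dR}}(U/R)\otimes\BQ=\big(A\big/\textstyle\sum_i\th_iA\big)\otimes\BQ\,,
\]
and $V_m=V\otimes_RR_m$. The residue maps $V$ onto the middle cohomology of the
hypersurface $f=0$. As in~\cite{GW}, we normalise the Frobenius $\vphi$ of $V$ so
that it fixes $\bigwedge_idx_i/x_i$. The naive Habiro cohomology $\calH_\nv(V)$
consists of the collections $v_m\in V_m\ps{q-\z_m}$ that converge for
$|q-\z_m|_p<1$ and glue, for almost all $p$.

Now take $C=\{a=(k,b):k\geq0,\ b\in k\Delta\cap\BZ^n\}$, with variables
$x_0,\dots,x_n$ and degree $|a|=k$, and let $C_+=C\setminus\{0\}$. For $a=(k,b)\in C_+$
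put
\[
v_a=(k-1)!\,x^b/f^k\,.
\]
Let $V_\BZ\subset V$ be the $R$-span of the classes of the $v_a$. A \emph{lift} of
$f$ is a polynomial $W=\sum_jc_jz_j\in\Lambda[q^{\pm1}][C_+]$ whose part of degree
one equals $x_0f$ at $q=1$. It defines
\[
\Psi=\prod_j(z_j;q)_\infty^{c_j}\,,\qquad
M_W=\calH\ps{C_+}\big/\textstyle\sum_{i=0}^nD_i\,\calH\ps{C_+}\,.
\]
This is a $q$-analogue of Dwork's presentation of cohomology~\cite{Dw,AS,Ba}.

\begin{theorem}
\label{thm.2}
Let $W$ be any lift of $f$.
\begin{itemize}
\item[(a)] $M_W$ is a finite projective $\calH$-module of rank
$r=\vol(\Delta)+n=\operatorname{rank}V$.
\item[(b)] There is an $\calH$-linear injection $\rho:M_W\to\calH_\nv(V)$ that
induces isomorphisms $M_W\otimes R_{m,\BQ}\ls{\hbar}\cong V_m\ls{\hbar}$ for all
$m$. The classes in its image glue at every prime. Their coefficient of
$(q-\z_m)^i$ has denominator dividing $(2n-2)!\,\lcm(1,\dots,2i)^{n-1}$ with
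respect to $V_\BZ$.
\item[(c)] The classes $\rho(x^a)$ are $q$-holonomic in $\lambda$, and every class
in $\rho(M_W)$ is a convergent $\calH$-linear combination of them.
\item[(d)] If $f=1-\sum_\alpha t_\alpha$ with monomials $t_\alpha$, and
$W=x_0(q-\sum_\alpha t_\alpha)$, then $\rho(x_0)$ is the push-forward of the
$q$-multinomial series $\sum_\nu t^\nu(q;q)_{|\nu|}/\prod_\alpha(q;q)_{\nu_\alpha}$
of~\cite{GW}.
\end{itemize}
\end{theorem}

The theorem includes the primes $p\leq n-1$, which are excluded in~\cite{Wa}. This
does not contradict the obstruction to functoriality proved there, since $M_W$
depends on $W$.

\subsection{The canonical module}

Let $\psi^k$ raise $q$, $\lambda$ and $x_0,\dots,x_n$ to the $k$-th power. The
dependence on $W$ is governed by the dilogarithmic potential
\[
\calW=\sum_{k\geq1}\frac{\psi^k(W)|_{q=1}}{k^2}=x_0f+\cdots\,.
\]
We call $W$ \emph{straight} if $\calW-x_0f$ has no terms of degree less than $n$.
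This is automatic for $n\leq2$. For $n\geq3$, M\"obius inversion shows that
\be
\label{moeb}
W=\sum_{k=1}^{n-1}\mu(k)\Big(\frac{(n-1)!}{k}\Big)^2x_0^k\,f(\lambda^k,x^k)
\ee
is a straight lift of $(n-1)!^2f$, where $\mu(k)$ is the M\"obius function. So
straight lifts exist once the primes up to the dimension of the hypersurface are
inverted, which is exactly Wagner's condition.

Let $F_kV$ be spanned by the $v_a$ with $|a|\leq k$. This is the step $F^{n+1-k}$
of the Hodge filtration~\cite{Ba}. Put
$w=\sum_k(k-1)\operatorname{rank}(F_k/F_{k-1})$.

\begin{definition}
\label{def.reg}
A class $v\in\calH_\nv(V)$, with $v_m=\sum_iv_{m,i}(q-\z_m)^i$, is \emph{regular}
if it glues at every prime and
\begin{itemize}
\item[(i)] $v_{m,i}\in F_{i+1}V_m$ for all $m$ and $i$,
\item[(ii)] $\vphi^{-e}v_{m,i}$ has $p$-adic valuation at least $-i\,p^{-e-1/2}$
with respect to $V_\BZ$, for all primes $p\nmid m$ and all $i,e\geq0$.
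\end{itemize}
\end{definition}

Condition (ii) is modelled on the growth conditions for Wach modules
in~\cite{BB}. The definition involves only the lattice $V_\BZ$, the Hodge
filtration and Frobenius. Hence regular classes are preserved by every map
compatible with the last two, after inverting an integer.

\begin{theorem}
\label{thm.3}
Let $W$ be straight. Then for every $m$, the map $\rho$ identifies
$M_W\otimes R_{m,\BQ}\ps{\hbar}$ with the Hodge lattice
$\calF_m=\sum_k\hbar^{k-1}F_kV_m\ps{\hbar}$. If all primes $p\leq\max(w,2n)^2$ are
invertible in $R$, then $\rho(M_W)$ is the module of all regular classes. In
particular it is independent of $W$.
\end{theorem}

Let $V^\circ\subset V$ be spanned by the $v_a$ with $a$ in the interior of the cone.
When $\Delta$ is a multiple of the standard simplex, this is the primitive
cohomology of the projective hypersurface.

\begin{corollary}
\label{cor.3}
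Assume all the hypotheses of Theorem~\ref{thm.3}.
\begin{itemize}
\item[(a)] After localising $R$, the regular classes with values in $V^\circ$ form a
direct summand of $M_W$, topologically spanned by the interior monomials.
\item[(b)] If $R=\BZ[1/N]$, then $M_W$ is a free $\calH$-module.
\item[(c)] If $R=\BZ[1/N]$ and $p\nmid N$, then the elements of
$M_W\otimes\BZ_p\ls{q-1}$ whose image under $\rho$ has no pole at $q=1$ form the
Wach module of a lattice in $H^n_{\text{\'et}}(U_{\overline\BQ_p},\BQ_p(n))$.
\end{itemize}
\end{corollary}

\subsection{Excess rank}

Equation~\eqref{split} shows where extra rank comes from: the hypersurface sees
only the critical point $x=0$, while the algebraic module sees all of them. One
might hope to avoid the extra rank by a better choice of class. This is usually
impossible. Let $\lambda$ be a single variable, and let $V$ now be any
Gauss--Manin connection, or a Frobenius-stable subquotient of one.

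\begin{theorem}
\label{thm.4}
{\rm(a)} Suppose that $V$ has rank $r$, is irreducible over
$\overline\BQ(\lambda)$, and has a singular point $s\in\overline\BQ^\times$ that is
not a root of unity. If $v\in\calH_\nv(V)$ and $v_1\neq0$, then every nonzero
linear $q$-difference operator over $\BQ(\lambda,q)$ that annihilates $v$ has order
greater than $r$.

{\rm(b)} The $q$-Picard--Fuchs operators of order $6$ for the $4_1$ knot and of
order $24$ for the quintic, given in~\cite{GW}, are irreducible.
\end{theorem}

Part (a) explains why the Legendre family admits a second order equation
in~\cite{GW} when its singular point is placed at $1$, but not when it is placed at
$1/16$. For the $4_1$ knot, the absence of a second order equation was suggested
there on numerical grounds.

\subsection{Future directions}

We identify the canonical module through its Hodge lattices and its Wach modules.
We do not construct a comparison map with Wagner's complex. We also do not know
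whether the regular classes of an arbitrary smooth variety are spanned by
$q$-holonomic ones. That question leads to critical loci that are not isolated.

\section{From critical points to projective modules}

\subsection{Basics on the Habiro ring}

We use the following facts from~\cite[Sec.~2.2]{Wa}; see also~\cite{GSWZ}. We have
$\calH=\varprojlim\calH_s$, the ring $\calH_s$ is \'etale over
$\Lambda[q]/(q;q)_s$, and $\calH/\Phi_m(q)=R_m$, where $\Phi_m$ is the cyclotomic
polynomial. For $p\nmid m$, the completion of $\calH$ at $(p,\Phi_m)$ is
$S\ps{t}$, where $S=(R_m)^\wedge_p$ and $q=\z_m(1+t)$.

The next two principles hold for $M=\calH$, and therefore for every finite
projective $\calH$-module $M$.
\begin{itemize}
\item[(P1)] An element of $M$ is divisible by a finite product
$\prod_m\Phi_m^{e_m}$ if its image in $M\otimes R_{m,\BQ}\ps{\hbar}$ is divisible by
$\hbar^{e_m}$ for every $m$.
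\item[(P2)] A collection $y_m\in M\otimes R_{m,\BQ}\ps{\hbar}$ comes from $M$ if,
whenever $p\nmid m$, the $y_{mp^e}$ for $e\geq0$ are the expansions of one element of
$M\otimes S\ps{t}$.
\end{itemize}
The first holds because $\calH/\prod_m\Phi_m^{e_m}$ is flat over $\BZ$. The second
is the definition of $\calH$.

\begin{lemma}
\label{lem.lim}
Let $M_s$ be projective $\calH_s$-modules of rank $r$ with
$M_{s+1}\otimes\calH_s=M_s$. Then $M=\varprojlim M_s$ is finite projective over
$\calH$, and $M\otimes\calH_s=M_s$.
\end{lemma}

\begin{proof}
Let $\delta$ be the common dimension of the $\calH_s$. We construct $r$-tuples
$T_0,\dots,T_\delta$ in $M_s$, compatibly in $s$, such that the closed set $Z_j$
where none of $T_0,\dots,T_j$ is a basis has dimension less than $\delta-j$.

Start from $\calH_0=0$, and let $I$ be the kernel of $\calH_{s+1}\to\calH_s$.
Suppose that $T_0,\dots,T_{j-1}$ have been lifted to $M_{s+1}$, and let $Z_{-1}$ be
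the whole spectrum. The generic points of $Z_{j-1}$ outside $\Spec\,\calH_s$ are
finitely many incomparable primes. For each of them some element of $I$ avoids it
and lies in all the others. So a lift of $T_j$ can be changed by elements of
$IM_{s+1}$ to become a basis at all these points. This gives the bound on
$\dim Z_j$.

Since $Z_\delta$ is empty, we obtain compatible surjections
$\calH_s^{r(\delta+1)}\to M_s$. By projectivity, a splitting lifts from $s$ to $s+1$.
Hence $M$ is the image of an idempotent matrix over $\calH$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}

For every field $k$ the ring $k[C]$ is normal and Cohen--Macaulay of dimension
$d$~\cite{Ho}. So the $u_i-1$ form a regular sequence along $Y$ in every fibre, and
$Y$ is flat.

The key is the $m$-th power of $u_i\s_i$ at $q=\z_m$, which is the curvature of the
arithmetic theory of $q$-difference equations~\cite{DV}. There we have $\s_i^m=1$,
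$(z;q)_{ma}=(1-z^m)^a$ and $q^{m(m-1)/2}=(-1)^{m-1}$. So \eqref{udef} gives
\be
\label{curv}
(u_i\s_i)^m=U_i\,,\qquad U_i=u_i|_{q=1}(\lambda^m,x^m)\,.
\ee
Thus the curvature cuts out the same critical locus at every root of unity.

At a point of characteristic $p$ where $q=\z_m=\z_{pm}$, the points
$(\lambda^m,x^m)$ and $(\lambda^{pm},x^{pm})$ differ by Frobenius, so one lies in $Y$
if and only if the other does. Therefore $B=\calA_s^Y\otimes R_m$ is simply the
completion of $\calA\otimes R_m$ along $\{(\lambda^m,x^m)\in Y\}$, and
$\calA^Y_{s+1}\otimes\calH_s=\calA_s^Y$. Let $K_s$ be the Koszul complex of the
$D_i$ on $\calA^Y_s$. Its terms are flat over the Noetherian ring $\calH_s$.

\emph{Step 1: $K_s$ is perfect.} It is enough to show that its cohomology is
finitely generated. Since $\calH_s$ has a finite filtration with quotients $R_m$, we
may replace $K_s$ by $K_s\otimes R_m$. The ring $B$ is finite over the completion
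$Z$ of $R_m[mC][(1-z_j^m)^{-1}]$ along $Y$, and the $D_i$ are $Z$-linear.
By~\eqref{curv}, $U_i-1$ is the product of $D_i$ and an operator that commutes with
all the $D_j$. So it acts by zero on cohomology. The cohomology is therefore finite
over $Z/(U_1-1,\dots,U_d-1)=\mathcal O(Y)\otimes_RR_m$, which is finite over $R_m$.

\emph{Step 2: the fibres of $K_s$.} Let $k$ be the residue field at a closed point
of $\calH_s$, and let $m$ be the order of $q$ in $k$. Then $m$ is invertible in $k$,
and $k$ is a quotient of $R_m$. Replace $B$ and $Z$ by their base changes to $k$.
Now $Z$ is a finite product of complete normal Cohen--Macaulay local domains, the
$U_i-1$ are a system of parameters, and $B$ is a maximal Cohen--Macaulay $Z$-module.

The binomial series defines $U_i^{1/m}\in Z$. By~\eqref{curv}, the operators
$\tau_i=U_i^{-1/m}u_i\s_i$ give a $Z$-linear action of $(\BZ/m)^d$ on $B$.
Decompose $B$ into eigenspaces. If some $\tau_i$ acts by $\eta\neq1$, then
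$D_i=\eta U_i^{1/m}-1$ is a unit, and that eigenspace contributes nothing.

The invariant part $B^\tau$ is a direct summand of $B$, so it is maximal
Cohen--Macaulay. Generically $B$ is a Galois extension of $Z$ with group generated
by the $\s_i$, and the $\tau_i$ are a descent datum. So $B^\tau$ has rank one. On it
$D_i$ is multiplication by $U_i^{1/m}-1$, a unit times $U_i-1$. These elements form
a regular sequence on $B^\tau$. The length of the quotient is their multiplicity on
$B^\tau$, which equals their multiplicity on $Z$. Hence $K_s\otimes k$ has
cohomology only in the top degree, of dimension $\mu$.

\emph{Step 3: the limit.} By Steps 1 and 2, $K_s$ is quasi-isomorphic to a
projective module $M_s$ of rank $\mu$ in the top degree, and
$M_{s+1}\otimes\calH_s=M_s$. The maps $K_{s+1}\to K_s$ and $M_{s+1}\to M_s$ are
surjective. So the only cohomology of $\varprojlim K_s$ is $M_Y=\varprojlim M_s$,
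and Lemma~\ref{lem.lim} applies.

By Step 1, $M_s\otimes R_m$ is a quotient of the finite $R_m$-algebra
$B/(U_1-1,\dots,U_d-1)$. In a finite algebra the inverse of a unit is a polynomial
in that unit. So monomials generate each $M_s\otimes R_m$, and hence $M_s$.

Finally, suppose that $\Crit$ is finite. The Koszul complex on $\calA\otimes R_m$
has cohomology supported on $\Crit$, so completing along $\Crit$ does not change it.
By the filtration of Step 1 the same holds over $\calH_s$. This
gives~\eqref{split}. \qed

\section{From the vertex of a cone to Habiro cohomology}

In this section we prove Theorem~\ref{thm.2}, with the notation of
Section~\ref{sub.hyp}.

\subsection{Basics on nondegenerate hypersurfaces}

Over every residue field $k$ of $R$, the forms $\th_i(x_0f)$ for $0\leq i\leq n$
are a regular sequence in $k[C]$. The quotient has dimension $\vol(\Delta)$ and
vanishes in degrees above $n$~\cite{Ko,Ba}. Moreover, $x^a\mapsto v_a$ induces an
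isomorphism
\be
\label{dwork}
R_\BQ[C_+]\big/\textstyle\sum_{i=0}^n\big(\th_i-\th_i(x_0f)\big)R_\BQ[C_+]\;\cong\;V\,,
\ee
and $V$ has rank $\vol(\Delta)+n$; see~\cite[Sec.~7]{Ba}. By regularity of the
sequence, the same quotient over $R$ is filtered by degree with projective graded
pieces. So it equals $V_\BZ$, the $F_kV_\BZ$ are direct summands, and $F_nV=V$.

At $q=1$, the leading form of $u_i-1$ is $\th_i(x_0f)$. Hence the vertex $x=0$
supports an open and closed subscheme $Y\subset\Crit$, finite of degree
$\vol(\Delta)$, and $\calA^Y=\calH\ps{C}$. The $D_i$ act by zero on
$\calH\ps{C}/\calH\ps{C_+}=\calH$. Theorem~\ref{thm.1} thus gives an exact sequence
\be
\label{four}
0\to\calH^{n+1}\to M_W\to M_Y\to\calH\to0\,,
\ee
which proves part (a).

\subsection{A Laplace transform over the Habiro ring}

Apply Theorem~\ref{thm.1} to the single variable $x_0$, over the \'etale
$\Lambda[x_1^{\pm1},\dots,x_n^{\pm1}]$-algebra $A$. It shows that $D_0$ is injective
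on $\calH_A\ps{x_0}$, with projective cokernel of rank one. The constant term maps
this cokernel onto $\calH_A$, and is therefore an isomorphism. So
$D_0:\calH_A\ps{x_0}\to x_0\calH_A\ps{x_0}$ is bijective, and we can define
\[
\ell:x_0\calH_A\ps{x_0}\to\calH_A\,,\qquad \ell(D_0G)=G|_{x_0=0}\,.
\]
Integrality and gluing of $\ell(g)$ are automatic. It remains to compute its
expansions.

A subscript $m$ denotes expansion at $q=\z_me^\hbar$, with $\lambda$ and all the
$x_i$ replaced by their $m$-th roots. In
$\log\Psi=-\sum_k\psi^k(W)/(k(1-q^k))$ only the terms with $m\mid k$ have a pole.
Therefore
\be
\label{Psim}
\Psi_m=e^{x_0f/(m^2\hbar)}\,\Xi_m\,,\qquad
\Xi_m=E_m\exp\Big(\frac{\calW-x_0f}{m^2\hbar}\Big)\,,
\ee
where $E_m\in R_{m,\BQ}\ps{\hbar}\ps{\tfrac1mC}$ has constant term $1$. Let $I$ be
the linear map with $I(x_0^k)=(k-1)!\,(-m^2\hbar/f)^k$ for integers $k\geq1$, and
$I(x_0^k)=0$ for all other $k\in\frac1m\BZ_{\geq0}$. It converges on series whose
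terms $x_0^k\hbar^j$ satisfy $j\geq-k/2$, and $\Xi_m$ is such a series.

\begin{lemma}
\label{lem.lap}
For $G\in A_{m,\BQ}\ps{\hbar}\ps{x_0^{1/m}}$ we have
$I(\Xi_mD_0G)=-m\hbar\,G|_{x_0=0}$. In particular
$\ell(g)_m=-I(g_m\Xi_m)/(m\hbar)$.
\end{lemma}

\begin{proof}
Put $\nabla=\th_0+x_0f/(m^2\hbar)$. The definition of $I$ gives
$I(\nabla F)=-F|_{x_0=0}$. Let $F$ be the part of $\Xi_mG$ with integer powers of
$x_0$. On such powers $\s_0=e^{m\hbar\th_0}$, and $\Psi D_0G=(\s_0-1)(\Psi G)$. So
the part of $\Xi_mD_0G$ with integer powers is
\[
(e^{m\hbar\nabla}-1)F=\nabla\sum_{k\geq1}\frac{(m\hbar)^k}{k!}\nabla^{k-1}F\,.
\]
The sum has the value $m\hbar\,G|_{x_0=0}$ at $x_0=0$.
\end{proof}

Let $P_k\subset A_m$ be the $R_m$-span of the $x^b/f^k$ with
$b\in k\Delta\cap\frac1m\BZ^n$. These modules increase with $k$. The vertex
coefficients of $f$ are units, so $A_m/P_k$ is flat over $R_m$.

\begin{lemma}
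\label{lem.pole}
Let $g\in\calH\ps{C_+}$ and $a\in C_+$.
\begin{itemize}
\item[(a)] The coefficient of $(q-\z_m)^i$ in $\ell(g)_m$ lies in $P_{2i+1}$.
\item[(b)] $\ell(x^a)_m=O(\hbar^{\lceil|a|/m\rceil-1})$ and
$\ell(x^{ma})_m=m(-m^2\hbar)^{|a|-1}v_a+O(\hbar^{|a|})$.
\item[(c)] If $W$ is straight and $i<n-1$, the coefficient in (a) lies in
$P_{i+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
A term $x_0^kx^b\hbar^j$ of $g_m\Xi_m$ with $k\in\BZ$ has $b\in k\Delta$. It
contributes an element of $\hbar^iP_k\otimes\BQ$, where $i=k+j-1$.
By~\eqref{Psim}, each factor $1/\hbar$ comes with degree at least $2$ in $x_0$,
and $g$ has positive degree. So $k>-2j$, that is, $k\leq2i+1$. Since $\ell(g)_m$ is
integral and $A_m/P_k$ is flat, this proves (a).

For $g=x^a$ we have $k\geq\lceil|a|/m\rceil+2\max(0,-j)$. So
$i\geq\lceil|a|/m\rceil-1$, with equality only for $j=0$ and
$k=\lceil|a|/m\rceil$. This proves (b).

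If $W$ is straight and $j<0$, then $k>-nj$ and $i\geq n-1$. If $j\geq0$, then
$k\leq i+1$. This proves (c).
\end{proof}

\subsection{Push-forward and denominators}

For $G\in A_m$, let $[G]\in V_m$ be the class of the part of $G$ with integer
powers of $x$. We define
\[
\rho(g)_m=[\ell(g)_m]\,.
\]
This kills $D_0\calH\ps{C_+}$ by the definition of $\ell$. For $i\geq1$, the operator
$\s_i$ acts on $A_{m,\BQ}\ps{\hbar}$ as $e^{m\hbar\th_i}$ composed with
$x_i^{1/m}\mapsto\z_mx_i^{1/m}$. Since $u_i\s_i$ commutes with $D_0$,
Lemma~\ref{lem.lap} gives
\be
\label{equiv}
\ell(u_i\s_ig)_m=\s_i\,\ell(g)_m\,.
\ee
As $\s_i$ does not change $[\,\cdot\,]$, the map $\rho$ also kills
$D_i\calH\ps{C_+}$. So it is defined on $M_W$.

By Lemma~\ref{lem.pole}(b) and $F_nV=V$, we have
\be
\label{sand}
\hbar^{n-1}V_m\ps{\hbar}\subset\rho\big(M_W\otimes R_{m,\BQ}\ps{\hbar}\big)
\subset V_m\ps{\hbar}\,.
\ee
After inverting $\hbar$, the map $\rho$ is thus a surjection between projective
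modules of equal rank, and hence an isomorphism. It follows that $\rho$ is injective
on $M_W$.

Logarithmic bounds for the denominators of reduction in de Rham cohomology are
usually proved on a compactification~\cite{AKR}. Here such a bound follows from
the projectivity of $M_W$.

\begin{lemma}
\label{lem.den}
We have $(2n-2)!\,\lcm(1,\dots,k-1)^{n-1}\,[P_k]\subset V_\BZ\otimes_RR_m$.
\end{lemma}

\begin{proof}
We may assume that $m=1$ and $k\geq2$. Let $a=(k,b)\in C_+$. The polynomial
$(q;q)_{k-1}$ vanishes to order $\lceil k/j\rceil-1$ at $\z_j$. By
Lemma~\ref{lem.pole}(b), Equation~\eqref{sand} and (P1), there is $y\in M_W$ with
\[
(q;q)_{k-1}\,y=x^a\prod_{j<k}\Phi_j(q)^{n-1}\,.
\]
Since $\prod_{1<j<k}\Phi_j(1)=\lcm(1,\dots,k-1)$, the coefficient of $(q-1)^{n-1}$ in
$\rho(y)_1$ is $\lcm(1,\dots,k-1)^{n-1}[x^b/f^k]$. By Lemma~\ref{lem.pole}(a) it lies
in $[P_{2n-1}]$, and $(2n-2)!\,[P_{2n-1}]\subset V_\BZ$.
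\end{proof}

With Lemma~\ref{lem.pole}(a), this gives the denominators in
Theorem~\ref{thm.2}(b), and hence convergence for $|q-\z_m|_p<1$.

\subsection{Gluing}

Fix any prime $p$ and extend scalars $p$-adically. Call a sum $\sum_kG_k$ with
$G_k\in P_k$ \emph{overconvergent} if the valuation of $G_k$ grows at least linearly
in $k$. By Lemma~\ref{lem.den}, $\sum_k[G_k]$ then converges. It depends only on the
sum in the completion of $A_m$. Indeed, if that sum is zero, then its $k$-th partial
sum has linearly growing valuation in $P_k$, because $A_m/P_k$ is flat. So
$[\,\cdot\,]$ extends to overconvergent functions, and it kills their derivatives.

Write $f^p=\vphi(f)+p\delta$, where $\delta$ is supported in $p\Delta$. As in Dwork's
theory (see~\cite{BV}), expand $\vphi(f)^{-k}$ and
$f^{-k}=f^{p\kappa-k}(\vphi(f)+p\delta)^{-\kappa}$, with
$\kappa=\lceil k/p\rceil$, in powers of $p\delta$. This gives
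\be
\label{frob}
\vphi(P_k)\subset\sum_{j\geq0}p^jP_{p(k+j)}\,,\qquad
\vphi^{-1}(P_k)\subset\sum_{j\geq0}p^jP_{\lceil k/p\rceil+j}\,,
\ee
where $\vphi$ passes from level $pm$ to level $m$. We claim that
\be
\label{comm}
[\vphi G]=\vphi[G]
\ee
for every overconvergent $G$ of level $pm$.

We may assume that $G\in P_k$ has all its exponents in one coset $b+\BZ^n$. If
$b\in\BZ^n$, then \eqref{comm} is the Monsky--Washnitzer definition of $\vphi$ on
$V$. It is well defined by~\eqref{dwork} and $\th_i\vphi=p\,\vphi\,\th_i$. If
$pb\notin\BZ^n$, both sides vanish. In the remaining case $[G]=0$ and some $pb_i$ is
an integer prime to $p$. The operator $p\th_i=pb_i+p(\th_i-b_i)$ is then inverted by
a geometric series. So $G=p\th_iG'$ with $G'$ overconvergent, and
$\vphi G=\th_i\vphi G'$ has class zero. This proves~\eqref{comm}. It also shows that
$\vphi$ is surjective on cohomology, hence bijective.

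By Lemma~\ref{lem.pole}(a), the value of $\ell(g)_{pm}$ at any point of the open unit
disc is overconvergent. Since $\ell(g)$ glues, \eqref{comm} shows that $\rho(g)$
glues. This completes part (b).

\subsection{$q$-holonomicity and $q$-multinomial series}

Lemmas~\ref{lem.lap} and~\ref{lem.pole} give the convergent expansion
$\rho(\sum g_ax^a)=\sum g_a\rho(x^a)$.

Let $\calN$ be the module generated by $\Psi$ over the quantum torus in the
variables $\lambda,x_0,\dots,x_n$, with coefficients in $\BQ(q)$. It is holonomic,
because $\Psi$ is a proper $q$-hypergeometric term. Holonomicity passes to
subquotients, to extensions, and to coinvariants of a shift~\cite{Sa,GL}. Filter
$\calN$ by the order of vanishing at $x_0=0$, and put $\partial=\s_0-1$.

The operator $\partial$ preserves the order of a pole at $x_0=0$. So
$\calN_{>0}/\partial\calN_{\geq0}$ embeds in $\calN/\partial\calN$, and is holonomic
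in the remaining variables. So is
$\calN_{\geq0}/\calN_{>0}=\BQ(q)[\lambda^{\pm1},x^{\pm1}]$, and therefore so is
$\calN_{>0}/\partial\calN_{>0}$. Its coinvariants under $\s_1,\dots,\s_n$ are
holonomic in $\lambda$. By~\eqref{equiv} and its analogue for $\lambda$, the map
$g\Psi\mapsto([\ell(g)_m])_m$ factors through these coinvariants and commutes with
the shifts of $\lambda$. This proves part (c).

For part (d), note that $\ell$ commutes with specialisation, so we may take the
$t_\alpha$ to be independent and expand in powers of them. Put
$\Psi_0=(qx_0;q)_\infty$. The operator $D_0$ of $\Psi_0$ sends $(1-x_0)x_0^k$ to
$(q^k-1)x_0^k+x_0^{k+1}$. The functional $\ell_0(x_0^k)=(q;q)_{k-1}$ takes the value
$1$ on this for $k=0$, and the value $0$ otherwise. Define
\[
\ell'(x_0^k)=\ell_0\big(x_0^k\Psi/\Psi_0\big)
=\sum_\nu\frac{(q;q)_{k-1+|\nu|}}{\prod_\alpha(q;q)_{\nu_\alpha}}\,t^\nu\,.
\]
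Then $\ell'(D_0G)=G|_{x_0=0}$ for $G=(1-x_0)x_0^k$, where $D_0$ now belongs to
$\Psi$. Since $(q;q)_{k-1}$ divides $\ell'(x_0^k)$, this identity extends to all power
series $G$ near each root of unity. Hence $\ell'=\ell$, and the case $k=1$ is
part (d). \qed

\subsection{The quintic 3-fold}

Take $f=1-t_1-\dots-t_5$, where $t_i=x_i$ for $i\leq4$ and
$t_5=\lambda/(x_1x_2x_3x_4)$, and take $W$ as in Theorem~\ref{thm.2}(d). The
polynomial $f$ is nondegenerate over
$R=\BZ[\lambda^{\pm1},(1-\lambda)^{-1},(1-5^5\lambda)^{-1}]$, in which no prime is
invertible. With $s_i=x_0t_i$, the cone is $s_1\cdots s_5=\lambda x_0^5$. The
critical equations say that $s_i=1-y$ for all $i$ and $x_0=1-y^5$. So
\[
\Crit=\Spec\,R[y]\big/(1-y)^5\big(1-\lambda(1+y+\dots+y^4)^5\big)\,.
\]
The two factors are coprime, and \eqref{split} has summands of ranks $5$ and $20$.
Removing the trivial quotient in~\eqref{four} leaves the ranks $4+20$
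of~\eqref{symq}.

The $q$-multinomial coefficient is the ordinary one times
$1+\frac14(|\nu|^2-\sum_\alpha\nu_\alpha^2)(q-1)+\cdots$. In cohomology each
$t_\alpha\partial_{t_\alpha}$ acts as $\lambda\partial_\lambda$, which
gives~\eqref{expq} with $\omega=[1/f]$. The Jacobian ring is $R[s]/(s^5)$, with
$s_i=s$ and $x_0=5s$. The image of $(\lambda\partial_\lambda)^2\omega$ in
$F_3V/F_2V$ is $5s^3\neq0$. So this class violates Definition~\ref{def.reg}(i), and
$\rho(M_W)$ differs from the module of the straight lift~\eqref{moeb}.

\section{From straight lifts to regular classes}

\subsection{Hodge lattices and Frobenius estimates}

Let $W$ be straight and put $M=M_W$. By Lemma~\ref{lem.pole}(c) and $F_nV=V$, the
image of $M\otimes R_{m,\BQ}\ps{\hbar}$ lies in $\calF_m$. By
Lemma~\ref{lem.pole}(b), every leading term of an element of $\calF_m$ occurs in the
image. So the two are equal. This proves the first claim of Theorem~\ref{thm.3}, and
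condition (i) for $\rho(M)$.

From now on the primes up to $\max(w,2n)^2$ are invertible in $R$. Fix a larger
prime $p$ and put $\epsilon=p^{-1/2}$. Thus $\epsilon w<1$ and $2n/p<\epsilon$.

\begin{lemma}
\label{lem.est}
The classes in $\rho(M)$ satisfy condition (ii). Moreover
$|\det\vphi|_p\leq p^w$ with respect to $V_\BZ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.den}, $[P_k]$ has valuation at least $-(n-1)(k-1)/p$.
Iterating~\eqref{frob} gives
$\vphi^{-e}P_{2i+1}\subset\sum_jp^jP_{k_j}$, with $k_j-1\leq2i/p^e+j$.
By~\eqref{comm}, $\vphi^{-e}[P_{2i+1}]$ has valuation at least
\[
\min_{j\geq0}\Big(j-\frac{n-1}{p}\Big(\frac{2i}{p^e}+j\Big)\Big)\geq-\frac{\epsilon i}{p^e}\,.
\]
With Lemma~\ref{lem.pole}(a), this proves (ii).

For the determinant it suffices to prove Mazur's divisibility
$\vphi(F_kV_\BZ)\subset p^{1-k}V_\BZ$ for $k\leq n$. Consider the terms
$p^j[P_{p(k+j)}]$ from~\eqref{frob}. If $k+j\leq p$, then $(p(k+j)-1)!$ has
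valuation $k+j-1$, so the term has valuation at least $1-k$. If $k+j>p$, then
$j\geq(k+j)/2$, and by Lemma~\ref{lem.den} the valuation is at least
$j-2(n-1)(k+j)/p\geq0$.
\end{proof}

\subsection{A determinant argument}

Fix $m$ prime to $p$, and put $S=(R_m)^\wedge_p$, $q=\z_m(1+t)$ and
$\varrho_e=p^{-\epsilon/p^e}$. Call a series $v\in(V\otimes_RS)\ps{t}$
\emph{locally regular} if it converges for $|t|<1$ and
\begin{itemize}
\item for all $e\geq0$, the expansion of $\vphi^{-e}v$ at $\z_{mp^e}$ lies in the
Hodge lattice,
\item for all large $e$, the Gauss norm of $\vphi^{-e}v$ at radius $\varrho_e$ is at
most $1$.
\end{itemize}
The component $v_m$ of a regular class is locally regular.

\begin{lemma}
\label{lem.det}
The locally regular series are exactly $\rho(M\otimes S\ps{t})$. The $r$-th exterior
power of this module is $\log(1+t)^w\bigwedge^rV_\BZ\otimes S\ps{t}$.
\end{lemma}

\begin{proof}
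Let $\Omega$ be the wedge product of $r$ locally regular series. Expand it in an
orthonormal basis of $\bigwedge^rV_\BZ\otimes S$ over $\BZ_p$, so that its coordinates
are series over $\BQ_p$. By the Hodge condition, they vanish to order $w$ wherever
$1+t$ is a root of unity of $p$-power order. So $\Omega'=\Omega/\log(1+t)^w$ is
analytic on the open disc.

By Lemma~\ref{lem.est}, $\Omega$ has norm at most $p^{ew}$ at radius $\varrho_e$. The
term $t^{p^e}/p^e$ shows that $\log(1+t)$ has norm at least $p^{e-\epsilon}$ there.
Hence $\Omega'$ has norm at most $p^{\epsilon w}$. Letting $e\to\infty$, all its
coefficients have absolute value at most $p^{\epsilon w}<p$. They lie in $\BQ_p$, so
they are integral. Thus $\Omega'\in\bigwedge^rV_\BZ\otimes S\ps{t}$.

Now put $e_a=\rho(x^{ma})_m$. Consider the $r$-tuples $T$ of such series that contain
$\operatorname{rank}(F_k/F_{k-1})$ members with $|a|=k$, for each $k$. By
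Lemma~\ref{lem.pole}(b), the constant term of $\Omega'(T)$ is a unit times
$\bigwedge_av_a$. These wedge products generate $\bigwedge^rV_\BZ$. So the
$\Omega'(T)$ generate $\bigwedge^rV_\BZ\otimes S\ps{t}$.

For a locally regular $v$, Cramer's rule reads
\[
\Omega'(T)\otimes v=\sum_{e_a\in T}\pm\,\Omega'(v,T\setminus e_a)\otimes e_a\,.
\]
Therefore $v$ is an $S\ps{t}$-linear combination of the $e_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.3}]
We have seen that $\rho(M)$ consists of regular classes. Conversely, let $v$ be
regular. By (i), $v_m=\rho(y_m)$ for a unique
$y_m\in M\otimes R_{m,\BQ}\ps{\hbar}$. For $p\nmid m$, Lemma~\ref{lem.det} gives
$y\in M\otimes S\ps{t}$ with $\rho(y)=v_m$. Both $v$ and $\rho(y)$ glue, $\vphi$ is
injective, and $\rho$ is an isomorphism at each root of unity once $\hbar$ is
inverted. So $y$ has the expansions $y_{mp^e}$. By (P2), $v\in\rho(M)$.
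\end{proof}

\subsection{Proof of Corollary~\ref{cor.3}}

(a) By~\cite[Secs.~8--9]{Ba}, $F_kV\cap V^\circ$ is spanned by the interior $v_a$
with $|a|\leq k$. After localising $R$, choose a filtered basis of $V_\BZ$ among the
$v_a$ whose interior members form a basis of $V^\circ$. By the proof of
Lemma~\ref{lem.det}, the corresponding $e_a$ are a basis of $M\otimes S\ps{t}$.

By Lemma~\ref{lem.lap}, interior monomials give classes with values in $V^\circ$.
The other basis vectors are independent modulo $V^\circ$, as their leading terms
show. So the elements with values in $V^\circ$ are exactly the combinations of the
interior basis vectors. It follows that the interior monomials span a direct
summand of each $M\otimes\calH_s$, and that it contains the image of every class with
values in $V^\circ$. Now apply Lemma~\ref{lem.lim} to the quotients.

(b) By Lemma~\ref{lem.det} we have $p^{(e-\epsilon)w}\leq|\det\vphi|_p^e$ for large
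$e$. With Lemma~\ref{lem.est} this gives $|\det\vphi|_p=p^w$. Below degree $n$, the
cohomology of $U$ is spanned by products of $dx_i/x_i$ and $df/f$~\cite{Ba}. So the
$p$-adic and $l$-adic formulas for the zeta function of $U$ modulo $p$ show that
$\det\vphi$ is rational and is a unit at every prime $l\neq p$. Hence
$\det\vphi=\chi(p)p^{-w}$ with $\chi(p)=\pm1$.

Extend $\chi$ completely multiplicatively, with $\chi(p)=1$ for $p\mid N$, and let
$\eta$ be a basis of $\bigwedge^rV_\BZ$. The collection $\chi(m)(m\hbar)^w\eta$ glues.
By Lemma~\ref{lem.det} and (P2), it lies in $\bigwedge^rM$ and generates it at every
closed point of every $\calH_s$. So $\bigwedge^rM$ is free.

The rings $\calH_s$ have dimension one. By Eisenbud--Evans~\cite{EE}, a unimodular
element of a projective module of rank at least two therefore lifts from $\calH_s$ to
$\calH_{s+1}$. Splitting off such elements one at a time gives
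$M\cong\calH^{r-1}\oplus\bigwedge^rM$.

(c) Put $t=q-1$, $[p]=(q^p-1)/t$ and $M_p=\rho(M\otimes\BZ_p\ps{t})$. Let
$\mathsf N$ be the module in the statement. By~\eqref{sand},
$M_p\subset\mathsf N\subset t^{1-n}M_p$. It is reflexive over $\BZ_p\ps{t}$, hence
free, and $(\mathsf N/t\mathsf N)[1/p]=V\otimes\BQ_p$.

By Lemma~\ref{lem.det}, the substitutions $q\mapsto q^\gamma$ with
$\gamma\in\BZ_p^\times$ preserve $M_p$. So they preserve $\mathsf N$, and they act
trivially modulo $t$. By the same lemma, the map $\phi:v\mapsto\vphi(v(q^p))$
preserves $t^{n-1}\mathsf N$; note that the Hodge condition at $q=1$ is automatic for
series divisible by $t^{n-1}$. Since $|\det\vphi|_p=p^w$, the map $\phi$ multiplies
a generator of $\bigwedge^rM_p$ by a unit. So its determinant on $t^{n-1}\mathsf N$
is a unit times a power of $[p]$. Thus $\mathsf N$ is a Wach module.

By Berger~\cite[Sec.~III.4]{Be}, it belongs to a lattice in a crystalline
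representation whose filtered $\vphi$-module is $(\mathsf N/t\mathsf N)[1/p]$. The
$i$-th step of the filtration is the image of
$\{v:\phi v\in[p]^i\mathsf N[1/p]\}$. This condition is tested at $q=\z_p$, where
$\mathsf N$ is $\vphi$ of the Hodge lattice. So it says that $v\in t^i\calF_1$, and the
image is $F_{1-i}V$, which is the Hodge step $F^{n+i}$. The variety $U$ has a
toroidal normal crossings compactification over $\BZ_p$, so the crystalline
comparison theorem~\cite{Fa} identifies the representation. \qed

\section{The $q$-Picard--Fuchs equation of the $4_1$ knot}

\subsection{Singular points are turning points}

The next lemma is a formal analogue of Dwork's transfer theorem. Let $s\neq0$,
$O=\overline\BQ\ps{\lambda-s}$ and $K=\overline\BQ\ls{\lambda-s}$. Let $V$ be a
differential module of rank $r$ over $K$, with $\lambda\partial_\lambda$ acting by
$\nabla$. Fix $c\in\BQ^\times$.

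\begin{lemma}
\label{lem.turn}
Let $L$ be a finite free $O\ps{\hbar}$-module with an automorphism $T$ that is
semilinear for $\lambda\mapsto e^{c\hbar}\lambda$. Suppose that a surjection
$L\otimes K\ls{\hbar}\to V\ls{\hbar}$ carries $T$ to $e^{c\hbar\nabla}$. Then the
eigenvalue $1$ of $T$ on $L/(\hbar,\lambda-s)$ has multiplicity at least $r$. If the
multiplicity equals $r$, then $V$ is not singular at $s$.
\end{lemma}

\begin{proof}
There is a $T$-stable splitting $L=L_1\oplus L_2$, where the rank of $L_1$ is the
multiplicity and $T-1$ is bijective on $L_2$. It exists modulo $\hbar$ by Hensel's
lemma, and it lifts order by order because the two blocks have no common
eigenvalue. On $V\ls{\hbar}$ the operator $T-1$ raises the order in $\hbar$. So $L_2$
maps to zero, and $L_1$ has rank at least $r$.

If the rank is $r$, then $L_1\otimes K\ls{\hbar}=V\ls{\hbar}$. The module
$L'=L_1[1/\hbar]\cap V\ps{\hbar}$ then lies between $\hbar^bL_1$ and
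$\hbar^{-b}L_1$ for some $b$. It is stable under $\nabla=(\log T)/(c\hbar)$. So
$L'/\hbar L'$ is a $\nabla$-stable $O$-lattice in $V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.4}(a)}

At $\z_m$, the shift $\s$ sends $\xi=\lambda^{1/m}$ to $q\xi$. We first note that a
nonzero $\s$-stable subspace of $V\otimes\overline\BQ(\xi)\ls{\hbar}$ is the whole
space. Indeed, it is stable under $\log\s^m=m^2\hbar\nabla$, and hence under
$\xi\mapsto\z_m\xi$. So it descends to $\overline\BQ(\lambda)\ls{\hbar}$, and its
leading terms form a differential submodule of $V$ of the same rank.

Suppose that $\sum_{j=0}^ka_j(\lambda,q)\s^j$ annihilates $v$, where the $a_j$ are
polynomials and $a_0a_k\neq0$. Let $p$ be a large prime. Then $v_p\neq0$ by gluing.
Since $s$ is not a root of unity, it is not a $p$-th power in $\BQ(s)$. So each of its
$p$-th roots has degree at least $p$ over $\BQ(\z_p)$. The polynomial
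$(a_0a_k)(\xi,\z_p)$ is nonzero and of bounded degree, so it vanishes at none of
these roots.

The matrix of $T=\s^p$ is a product of $p$ companion matrices. It is therefore
regular and invertible at $(\xi,q)=(s^{1/p},\z_p)$. By the first paragraph, $v_p$
gives the surjection required in Lemma~\ref{lem.turn}, in the variable $\xi$. The
pull-back of $V$ is singular at $s^{1/p}$, so $k>r$. \qed

\subsection{Proof of Theorem~\ref{thm.4}(b)}

Let $P$ be the sixth order operator of~\cite[Sec.~4.6]{GW}. It annihilates a class
with $v_1\neq0$. The connection $V$ is that of
${}_2F_1(\frac12,\frac12;1;\lambda^2/16)$, which is irreducible of rank two and
singular at $\lambda=\pm4$. Setting $q=1$ and $\s=y$ in the coefficients of $P$ gives
\be
\label{sym41}
(\lambda^2-4)\,(y-1)^2\,\big(y^2-(\lambda^2-4\lambda+2)y+1\big)\,
\big(y^2-(\lambda^2+4\lambda+2)y+1\big)\,.
\ee
Both quadratic factors are irreducible over $\BQ(\lambda)$.

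The difference module of $P$ maps nontrivially to $V\ls{\hbar}$. Let $\calN$ be a
simple submodule of the image. As in the previous proof, $\calN$ spans
$V\ls{\hbar}$.

For a rational number $s\neq0,\pm2$, the companion matrix of $P$ is invertible over
the local ring of $\BQ[\lambda,q]$ at $(s,1)$. It induces a $\s$-stable lattice on
the subquotient $\calN$. The reflexive hull of this lattice is free, because the ring
is regular of dimension two. Its characteristic polynomial $\chi(y)$ at $q=1$ is
computed at the generic point of $q=1$. So it is independent of $s$ and
divides~\eqref{sym41}.

We now apply Lemma~\ref{lem.turn} three times. At $s=1$ neither quadratic factor
vanishes at $y=1$, so $(y-1)^2$ divides $\chi$. At $s=4$ the root $y=1$ of $\chi$ has
multiplicity greater than two, and only the first quadratic factor vanishes there.
So that factor divides $\chi$. The point $s=-4$ gives the second factor. Hence
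$\calN$ has rank six, and $P$ is irreducible.

The quintic is treated in the same way. Its connection is irreducible and singular
at $s=5^{-5}$, where the extreme coefficients $1-\lambda$ and $-q^{14}\lambda$ of the
operator do not vanish. The second factor of~\eqref{symq} is irreducible, since it
is linear in $\lambda$ with coprime coefficients. \qed

\end{document}
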